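\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sph}{\mathrm{Sph}}

\begin{document}

\title[Random generation of $F$: a direct proof]{A direct proof of random generation for Thompson group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golan Polak proved that, in the two models of Cleary, Elder, Rechnitzer and Taback, $k\ge 2$ random elements generate Thompson group $F$ with positive probability. We give a short, elementary proof which uses no generation criterion for $F$. The main observation is that the standard generators still generate $F$ after each of them is multiplied by an arbitrary element supported in $[\frac18,\frac14]$. Her extension to subgroups containing a natural copy of $F$ follows in a few more lines.
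\end{abstract}

\maketitle

\section{Introduction}

How likely are a few random elements of a group to generate it? For alternating groups, Dixon \cite{D} showed that two elements are enough with probability tending to $1$. For profinite groups the question is asked with respect to the Haar measure, as in the work of Kantor and Lubotzky \cite{KL} and of Mann \cite{Ma}. In an infinite discrete group one has to choose a model, for instance by sampling uniformly among the tuples of a given size and letting the size grow.

Two such models for Thompson group $F$ were introduced by Cleary, Elder, Rechnitzer and Taback \cite{CERT}. The \emph{size} $|g|$ of $g\in F$ is the number of carets in either tree of its reduced tree-diagram. Let $X_k$ be the set of unordered $k$-tuples (multisets) of elements of $F$. A tuple $\{g_1,\dots,g_k\}$ has size $\sum_i|g_i|$ in the \emph{sum-model} and size $\max_i|g_i|$ in the \emph{max-model}. In either model, write $\Sph_k(n)$ for the set of tuples of size $n$. As in \cite{GP}, a set $S\subseteq X_k$ has \emph{positive density}, or positive asymptotic probability, if
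$$\liminf_{n\to\infty}\frac{|S\cap \Sph_k(n)|}{|\Sph_k(n)|}>0 .$$

It was shown in \cite{CERT} that the tuples generating a subgroup isomorphic to $F$ have positive density. Golan Polak strengthened ``isomorphic'' to ``equal''.

\begin{theorem}[{\cite[Theorem 1]{GP}}]\label{main}
For every $k\ge 2$, the $k$-tuples which generate $F$ have positive density in $X_k$, in the sum-model as well as in the max-model.
\end{theorem}

The proof in \cite{GP} depends on two substantial results. The first is a generation criterion: a subgroup $H\le F$ equals $F$ if it maps onto the abelianization and every element of $F$ is a piecewise-$H$ function. This criterion is proved in \cite{Gmax}, building on the theory of the Stallings $2$-core developed in the memoir \cite{Ggen}. The second is the asymptotic formula of \cite{CERT} for the number $r_n$ of elements of size $n$, which was obtained from a differential equation with the help of computer algebra.

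The proof given here uses neither. We show in one paragraph that $x_0g$ and $x_1h$ generate $F$ whenever $g$ and $h$ are supported in $[\frac18,\frac14]$ (Lemma \ref{gen}). For the counting, it is enough to know that $r_{n+1}/r_n$ is bounded, and we check this by hand (Lemma \ref{ratio}). About $F$ we assume only that it is generated by $x_0,x_1$ and that its elements correspond to reduced tree-diagrams. In Section \ref{sec:per} we also recover the second theorem of \cite{GP}, on perpetual subgroups.

Several ingredients are borrowed. Producing sets of positive density by attaching arbitrary diagrams to fixed ones is the method of \cite{CERT} and \cite{GP}, and formula \eqref{ie} below appears, with a different derivation, in \cite[Section 2]{CERT}. Taking commutators to discard disjointly supported factors is a standard device for groups of homeomorphisms. In particular, Brin \cite{B} used commutator calculations to show that certain other modifications of $x_0,x_1$ generate $F$. What we add is Lemma \ref{gen}, with its direct proof, and the short proof of Lemma \ref{ratio}.

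\section{Preliminaries on Thompson group $F$}

\subsection{$F$ as a group of homeomorphisms}

The elements of $F$ are the increasing piecewise linear homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose breakpoints are dyadic and finite in number. We compose from left to right and write $f^a=a^{-1}fa$.

A finite binary word $u$ of length $|u|$ determines the interval $[u]=[.u,\ .u+2^{-|u|}]$. If $f$ maps $[u]$ linearly onto $[v]$, we say that $f$ has the \emph{pair of branches} $u\to v$. It then also has $uw\to vw$ for every word $w$. The group $F$ is generated by the following two elements \cite{CFP}:
\begin{align*}
x_0&:\quad 00\to 0,\quad 01\to 10,\quad 1\to 11;\\
x_1&:\quad 0\to 0,\quad 100\to 10,\quad 101\to 110,\quad 11\to 111 .
\end{align*}

\begin{remark}\label{derived}
An element $f\in F$ with slope $1$ at both $0$ and $1$ lies in $[F,F]$. Indeed, write $f=x_0^ix_1^jc$ with $c\in[F,F]$. The slopes of $f$ at $0$ and $1$ are $2^i$ and $2^{-i-j}$, so $i=j=0$.
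\end{remark}

\subsection{Elements of $F$ as pairs of binary trees}

A \emph{tree-diagram} consists of two finite full binary trees with equally many carets (that is, non-leaf vertices). Leaves are named by binary words. If $u_i$ and $v_i$ are the $i$-th leaves of the two trees, counted from the left, the diagram represents the element with the pairs of branches $u_i\to v_i$. The diagram has a \emph{common caret} at $i$ if leaves $i$ and $i+1$ are siblings in both trees, and it is \emph{reduced} if it has no common caret. Every element of $F$ has exactly one reduced diagram \cite{CFP}.\footnote{The identity thus has size $0$. In \cite{CERT} it is given size $1$. The proof covers this convention too, since our upper bounds count all tuples of size at most $n$, and our lower bounds use only non-trivial elements.}

To \emph{graft} a diagram $(R_+,R_-)$ at the pair $u_i\to v_i$ is to attach $R_+$ to the leaf $u_i$ and $R_-$ to the leaf $v_i$. A common caret of the result is either a common caret of $(R_+,R_-)$ or a common caret of the original diagram. Hence grafting reduced diagrams onto a reduced diagram gives a reduced diagram.

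\subsection{Natural copies of $F$}

For $g\in F$ and a word $v$, let $g_{[v]}$ be the element which acts on $[v]$ as a linearly rescaled copy of $g$ and fixes all other points. The map $g\mapsto g_{[v]}$ is an isomorphism from $F$ onto the group $F_{[v]}$ of all elements supported in $[v]$, called a \emph{natural copy} of $F$. The empty word gives $F$ itself. Note that $(g_{[w]})_{[v]}=g_{[vw]}$ and that $x_1=(x_0)_{[1]}$.

\begin{remark}\label{copies}
Let $f,g\in F$.
\begin{enumerate}
\item If $f$ has the pair of branches $u\to v$, then $(g_{[u]})^f=g_{[v]}$. In particular, $(F_{[u]})^f=F_{[v]}$.
\item If $g\ne 1$, then $|g_{[v]}|=|g|+|v|$.
\item If $u\to v$ is a pair of branches of the reduced diagram of $f$, then $|f\,g_{[v]}|=|f|+|g|$.
\end{enumerate}
\end{remark}

Part (1) is immediate from the definition. For (2), let $T$ be the smallest tree with the leaf $v$, and graft the reduced diagram of $g$ onto $(T,T)$ at $v\to v$. This destroys the only possible common caret of $(T,T)$, so the result is reduced. For (3), graft the reduced diagram of $g$ onto that of $f$ at $u\to v$.

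\subsection{The max and sum stratifications}

Let $r_n$ be the number of elements of size $n$, so that $r_0=1$, $r_1=0$ and $r_2=2$. The next lemma also follows from the asymptotics in \cite{CERT}. We prove it to keep the paper independent of them.

\begin{lemma}\label{ratio}
There is a constant $C$ such that $2r_n\le r_{n+1}\le Cr_n$ for all $n\ge 2$.
\end{lemma}

\begin{proof}
Each $g$ of size $n$ gives two elements $g_{[0]},g_{[1]}$ of size $n+1$, and all of these are distinct. This proves the first inequality.

There are $c_n^2$ diagrams with $n$ carets in each tree, where $c_n$ is the Catalan number. Common carets cannot occur at two consecutive positions, and $j$ pairwise non-consecutive positions in $\{1,\dots,n\}$ can be chosen in $\binom{n+1-j}{j}$ ways. Exactly $c_{n-j}^2$ diagrams have common carets at $j$ such given positions, as one sees by deleting these carets. By inclusion-exclusion,
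\begin{equation}\label{ie}
r_n=\sum_{0\le j\le (n+1)/2}(-1)^j\binom{n+1-j}{j}c_{n-j}^2 .
\end{equation}
We use the classical formula $c_m=\frac1{2\pi}\int_{-2}^2s^{2m}\sqrt{4-s^2}\,ds$. Let $s_1,s_2$ be independent random variables with density $\frac1{2\pi}\sqrt{4-s^2}$ on $[-2,2]$, and put $t=(s_1s_2)^2\in[0,16]$. Then $c_m^2=\mathbb E[t^m]$, so $r_n=\mathbb E[p_n]$, where $p_n=\sum_j(-1)^j\binom{n+1-j}{j}t^{n-j}$. By Pascal's rule,
$$p_0=1,\qquad p_1=t-1,\qquad p_{n+1}=t(p_n-p_{n-1}).$$

Suppose that $t\ge 4$. Then $p_n\ge \frac t2p_{n-1}>0$ for all $n\ge 1$. Indeed, this holds for $n=1$, and if it holds for $n$ then $p_{n+1}\ge(t-2)p_n\ge\frac t2p_n$. Hence $p_n\ge(t/2)^n$ and $p_{n+1}\le tp_n\le 16p_n$.

Suppose that $t<4$. Then the roots $\alpha,\beta$ of $z^2-tz+t$ have modulus $\sqrt t<2$. The recurrence gives $p_n=q_n-q_{n-1}$, where $q_n=\sum_{i=0}^n\alpha^i\beta^{n-i}$ and $q_{-1}=0$. Hence $|p_n|\le(2n+1)2^n$.

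Taking expectations, we get
$$r_{n+1}\le 16r_n+O(n2^n)\qquad\text{and}\qquad r_n\ge \mathbb P(t\ge 6)\,3^n-O(n2^n).$$
Since $\mathbb P(t\ge6)>0$, it follows that $r_{n+1}\le 17r_n$ for all large $n$. As $r_n>0$ for $n\ge2$, a larger constant covers the remaining values of $n$.
\end{proof}

By the first inequality and induction, $r_0+\dots+r_n\le 2r_n$ for $n\ge2$. Therefore, for $k,n\ge 2$,
\begin{equation}\label{spheres}
|\Sph_k^{max}(n)|\le(2r_n)^k\qquad\text{and}\qquad|\Sph_k^{sum}(n)|\le 2r_{n+k}.
\end{equation}
The first bound is clear. For the second, fix a reduced diagram of size $k$ and graft the reduced diagrams of $g_1,\dots,g_k$ at its first $k$ pairs of branches. This maps the ordered tuples with $\sum_i|g_i|\le n$ injectively to elements of size at most $n+k$.

\section{Proof of Theorem \ref{main}}

We exhibit two cosets of a natural copy of $F$ such that any element of the first, together with any element of the second, generates $F$. We then show that tuples drawn from such cosets have positive density.

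\begin{lemma}\label{gen}
For all $g,h\in F_{[001]}$, the elements $a=x_0g$ and $b=x_1h$ generate $F$.
\end{lemma}

\begin{proof}
Let $H=\la a,b\ra$. The element $x_0$ maps $[\frac18,1]$ onto $[\frac14,1]$, which $g$ fixes pointwise. So $a$ agrees with $x_0$ on $[\frac18,1]$, and has the pairs of branches
$$001\to01,\qquad 01\to10,\qquad 10\to110,\qquad 1\to11 .$$
By Remark \ref{copies}(1) we have $h^a\in F_{[01]}$ and $x_1^a=(x_0)_{[11]}=(x_1)_{[1]}$. Thus
$$b=(x_0)_{[1]}\,h\qquad\text{and}\qquad b^a=(x_1)_{[1]}\,h^a .$$
The intervals $[1]$, $[001]$ and $[01]$ have disjoint interiors, so $K=\la b,b^a\ra$ lies in the direct product $F_{[1]}\times\la h\ra\times\la h^a\ra$. It projects onto the first factor, and the other two factors are abelian. Hence
$$[K,K]=[F_{[1]},F_{[1]}].$$
By Remark \ref{derived}, $F_{[10]}\le[F,F]$. Taking $[1]$-copies gives $F_{[110]}\le[K,K]\le H$. Since $a^3$ has the pair of branches $001\to110$, conjugating by $a^{-3}$ gives $F_{[001]}\le H$. So $H$ contains $g$ and $h$, and with them $x_0$ and $x_1$.
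\end{proof}

\begin{lemma}\label{density}
Let $k\ge2$ and let $A_1,\dots,A_k$ be left cosets of natural copies of $F$. Then the set $S$ of tuples $\{a_1,\dots,a_k\}$ with $a_i\in A_i$ has positive density in both models.
\end{lemma}

\begin{proof}
Consider one coset $fF_{[v]}$. Appending zeros to $v$ only shrinks it, so for a lower bound we may assume that $v=v'w$, where $v'$ is a leaf of the second tree in the reduced diagram of $f$. Put $d=|f|+|w|$. By Remark \ref{copies}(2) and (3), for every $g\neq1$,
$$|f\,g_{[v]}|=|f\,(g_{[w]})_{[v']}|=|g|+d .$$
So for $n\ge d+2$ the coset has at least $r_{n-d}\ge C^{-d}r_n$ elements of size $n$. Hence there is $\delta>0$ such that, for all large $n$, each $A_i$ has at least $\delta r_n$ elements of size $n$.

In the max-model, choose every $a_i$ of size $n$. Each unordered tuple arises at most $k!$ times, so by \eqref{spheres}, for all large $n$,
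$$\frac{|S\cap\Sph_k^{max}(n)|}{|\Sph_k^{max}(n)|}\ge\frac{(\delta r_n)^k/k!}{(2r_n)^k}=\frac{\delta^k}{2^kk!}.$$

In the sum-model, fix non-trivial elements $a_i\in A_i$ for $2\le i\le k$, of total size $\ell$, and choose $a_1$ of size $n-\ell$. Different choices give different tuples, so by \eqref{spheres} and Lemma \ref{ratio}, for all large $n$,
\[
\frac{|S\cap\Sph_k^{sum}(n)|}{|\Sph_k^{sum}(n)|}\ge\frac{\delta r_{n-\ell}}{2r_{n+k}}\ge\frac{\delta}{2C^{k+\ell}}.\qedhere
\]
\end{proof}

To prove Theorem \ref{main}, take $A_1=x_0F_{[001]}$, $A_2=x_1F_{[001]}$ and $A_i=F$ for $3\le i\le k$. The resulting tuples generate $F$ by Lemma \ref{gen}, and they have positive density in both models by Lemma \ref{density}.\qed

\section{Perpetual subgroups of Thompson group $F$}\label{sec:per}

In the terminology of \cite{GP}, a subgroup $H\le F$ is \emph{perpetual} if the $k$-tuples generating $H$ have positive density for all large $k$. The same two lemmas give the class of perpetual subgroups found there, with the same bound on $k$.

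\begin{theorem}[{\cite[Section 4]{GP}}]
Suppose that $H=\la f_1,\dots,f_m\ra\le F$ contains a natural copy $F_{[u]}$. Then for every $k\ge m+2$, the $k$-tuples which generate $H$ have positive density in both models.
\end{theorem}

\begin{proof}
Apply Lemma \ref{density} to the cosets
$$A_1=(x_0)_{[u]}F_{[u001]},\qquad A_2=(x_1)_{[u]}F_{[u001]},\qquad A_{i+2}=f_iF_{[u]}\quad(1\le i\le m),$$
with $A_j=F_{[u]}$ for $m+2<j\le k$. All of them are contained in $H$. Let $a_i\in A_i$ for each $i$. By the $[u]$-copy of Lemma \ref{gen}, $\la a_1,a_2\ra=F_{[u]}$. Hence $f_i\in\la a_1,a_2,a_{i+2}\ra$ for $1\le i\le m$, and $\la a_1,\dots,a_k\ra=H$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B} M. G. Brin, \emph{The free group of rank 2 is a limit of Thompson's group $F$}, arXiv:0904.2626.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. (2) 42 (1996), 215--256.

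\bibitem{CERT} S. Cleary, M. Elder, A. Rechnitzer and J. Taback, \emph{Random subgroups of Thompson's group $F$}, Groups Geom. Dyn. 4 (2010), 91--126.

\bibitem{D} J. D. Dixon, \emph{The probability of generating the symmetric group}, Math. Z. 110 (1969), 199--205.

\bibitem{Ggen} G. Golan Polak, \emph{The generation problem in Thompson group $F$}, Mem. Amer. Math. Soc.; arXiv:1608.02572.

\bibitem{GP} G. Golan Polak, \emph{Random generation of Thompson group $F$}, arXiv:2011.11862.

\bibitem{Gmax} G. Golan Polak, \emph{On maximal subgroups of Thompson's group $F$}, arXiv:2209.03244.

\bibitem{KL} W. M. Kantor and A. Lubotzky, \emph{The probability of generating a finite classical group}, Geom. Dedicata 36 (1990), 67--87.

\bibitem{Ma} A. Mann, \emph{Positively finitely generated groups}, Forum Math. 8 (1996), 429--459.

\end{thebibliography}

\end{document}
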